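\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\aaa{\mathfrak a}
\newcommand\bb{\mathfrak b}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\oh{\hat{\mathcal O}}
\newcommand\ohs{{\hat{\mathcal O}^*}}
\newcommand\akf{\mathbb A_{K,f}}
\newcommand\gal{\mathcal G}
\newcommand\one{\mathds 1}
\newcommand\ord{\operatorname{ord}}
\newcommand\enu[1]{\smallskip\newline\makebox[7mm][l]{\rm(#1)}}

\begin{document}

\title[The Bost-Connes phase transition for number fields]
{An elementary proof of the Bost-Connes phase transition theorem for
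number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of KMS states and ground
states of the Bost-Connes system of a number field. Uniqueness in the
critical interval follows from Bessel's inequality and a count of
algebraic integers in a box, with no use of $L$-functions or ergodicity.
\end{abstract}


\maketitle

\section*{Introduction}

The phase transition discovered by Bost and Connes~\cite{BC} for $\Q$
occurs for every number field. The relevant systems were constructed by
Connes, Marcolli and Ramachandran~\cite{CMR} for imaginary quadratic
fields and by Ha and Paugam~\cite{HP} in general. Their equilibrium
states were classified by Laca, Larsen and
Neshveyev~\cite[Theorem~2.1]{LLN}, whose theorem reads in outline as
follows.

{\em For the Bost-Connes system of a number field $K$,
\begin{itemize}
\item[(i)] KMS$_\beta$-states do not exist when $\beta<0$;
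\item[(ii)] exactly one KMS$_\beta$-state exists when $0<\beta\le1$;
\item[(iii)] when $\beta>1$, the Galois group of the maximal abelian
extension of $K$ parametrizes the extremal KMS$_\beta$-states;
\item[(iv)] the same group parametrizes the extremal ground states, and
every ground state is a KMS$_\infty$-state.
\end{itemize}}

The difficulty lies in (ii). For $K=\Q$, building on \cite{BC} and on
work of Laca~\cite{La}, Neshveyev~\cite{N} deduced uniqueness from
ergodicity. He computed the projection onto the invariant functions as a
limit of Euler products and then applied Dirichlet's theorem. Laca and
Raeburn~\cite[Appendix~A]{LR} removed ergodicity from this argument by
means of a formula that reconstructs a KMS state from its compression to
a corner. The proof in \cite{LLN} for general $K$ follows \cite{N}, and
Neshveyev and Rustad~\cite{NR} gave a streamlined version of it for
function fields. Both compare an Euler product with the zeta function,
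and both rest on the regularity at $1$ of the $L$-function of a
nontrivial character. For number fields the standard proof of this fact
counts ideals in ray classes, using the unit theorem and lattice points
in a fundamental domain for the units. Another route, due to Lagarias
and Neshveyev~\cite{LN}, passes through the equidistribution of prime
ideals.

In this paper we simplify both the dynamical and the arithmetic half of
the proof. The projection and reconstruction formulas, with their Euler
products, are replaced by one application of Bessel's inequality. The
$L$-function is replaced by the pigeonhole principle in a box. We use no
result on the distribution of ideals or primes, not even the pole of the
Dedekind zeta function. Class field theory enters only through the Artin
map, which is needed to define the system.

In Section~\ref{sKMS} we pass from states to measures. This step is a
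direct version of arguments in \cite{La,LLN}. We then prove the
inequality on which uniqueness depends, Proposition~\ref{bessel}. It is
an analogue of Elliott's dual form of the Tur\'an-Kubilius inequality,
and our use of it is modelled on the work of Elliott and Daboussi on
multiplicative functions with nonzero mean value, see \cite{El1,El2}.

In Section~\ref{schar} we show that a nontrivial character of finite
order of the idele class group is nontrivial at a set of primes with
divergent sum of reciprocal norms. The statement is classical, and what
matters here is its short proof. This uses the familiar device of
treating finitely many primes exactly and the others by a crude upper
bound, as in Ekedahl's sieve~\cite{Ek,BBL}.

In Section~\ref{sphase} we state the theorem in full and prove it. Parts
(i), (iii) and (iv) go along known lines, but we give all the details,
and no result from the papers above is assumed.

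\bigskip
\section{KMS states and scaling measures}\label{sKMS}

Let $K$ be a number field of degree $n$ with ring of integers $\OO$. By a
prime we mean a nonzero prime ideal $\pp\subset\OO$, and $K_\pp$,
$\OO_\pp$ are the corresponding completions. We write
$\oh=\prod_\pp\OO_\pp$ for the integral adeles and $\akf$ for the finite
adeles, and regard each $K_\pp^*$ as a subgroup of $\akf^*$. Let
$J_K\cong\akf^*/\ohs$ be the group of fractional ideals, $e$ its unit,
$J_K^+$ the semigroup of integral ideals and $N$ the absolute norm. Let
$K^*_+\subset K^*$ be the group of elements that are positive in every
real embedding, and let $\gal$ be the Galois group of the maximal abelian
extension of $K$.

The Artin map from the full idele group to $\gal$ is a continuous
surjective homomorphism, trivial on $K^*$ and on the identity component
of the archimedean part~\cite{T}. Since $K^*$ contains elements with
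arbitrary signs at the real places, its restriction
$$
s\colon\akf^*\to\gal
$$
is still surjective, and $s$ is trivial on the diagonally embedded group
$K^*_+$. This is all we need to know about $s$.

The group $\akf^*$ acts on $\gal\times\akf$ by
$j(\gamma,m)=(\gamma s(j)^{-1},jm)$, so $J_K$ acts on the quotient $X$ of
$\gal\times\akf$ by $\ohs$. Inside $X$ consider the sets
$$
Y=\gal\times_\ohs\oh\quad\text{and}\quad
Y_0=\gal\times_\ohs\ohs\cong\gal.
$$
The valuations $\ord_\pp(\gamma,m)=\ord_\pp(m_\pp)\in\Z\cup\{\infty\}$
are well defined on $X$, and $\ord_\pp(gx)=\ord_\pp g+\ord_\pp x$ for
$g\in J_K$. For $\aaa\in J_K^+$ the set $\aaa Y$ is compact and open, and
it is given by the conditions $\ord_\pp x\ge\ord_\pp\aaa$ for all $\pp$.
In particular, $Y_0=Y\setminus\bigcup_\pp\pp Y$.

The Bost-Connes algebra of $K$ is the corner
$$
\mathcal A=\one_Y(C_0(X)\rtimes_rJ_K)\one_Y,
$$
also written $C(Y)\rtimes J_K^+$. Let $u_g$ be the canonical unitaries,
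so that $u_gfu_g^*=f(g^{-1}\,\cdot)$. By a {\em monomial of degree $g$} we
mean an element $fu_g$ with $f\in C(Y)$ vanishing outside $Y\cap gY$. The
monomials span a dense $*$-subalgebra of $\mathcal A$, and among them are
the isometries $v_\aaa=u_\aaa\one_Y$, $\aaa\in J_K^+$. The dynamics is
given by $\sigma_t(fu_g)=N(g)^{it}fu_g$. The canonical conditional
expectation $E\colon\mathcal A\to C(Y)$ kills the monomials of degree
$g\ne e$. For a Borel probability measure $\mu$ on $Y$ we put
$\mu(f)=\int f\,d\mu$, and we get a $\sigma$-invariant state
$\mu\circ E$.

A $\sigma$-invariant state $\varphi$ is a KMS$_\beta$-state if
$\varphi(ab)=\varphi(b\sigma_{i\beta}(a))$, and a ground state if
$z\mapsto\varphi(a\sigma_z(b))$ is bounded on the upper half-plane, for
all analytic $a$ and $b$. As usual, it is enough to test these conditions
on monomials~\cite[Section~5.3]{BR}. A KMS$_\infty$-state is a weak$^*$
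limit of KMS$_\beta$-states as $\beta\to+\infty$.

We call a Borel probability measure $\mu$ on $Y$ {\em $\beta$-scaling}
if, for every $\aaa\in J_K^+$,
\begin{equation}\label{escale}
\mu(\aaa Z)=N(\aaa)^{-\beta}\mu(Z)\quad\text{for Borel }Z\subset Y,
\end{equation}
or equivalently,
\begin{equation}\label{escale2}
\mu(\one_{\aaa Y}f)=N(\aaa)^{-\beta}\mu(f(\aaa\,\cdot))
\quad\text{for }f\in C(Y).
\end{equation}

\begin{proposition}\label{measures}
The system $(\mathcal A,\sigma)$ has the following properties:
\enu{1} it has no KMS$_\beta$-states for $\beta<0$;
\enu{2} for $\beta>0$ the map $\mu\mapsto\mu\circ E$ is an affine
bijection from the $\beta$-scaling measures onto the KMS$_\beta$-states;
\enu{3} every ground state equals $\mu\circ E$ for a probability measure
$\mu$ concentrated on~$Y_0$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a state and $\mu$ the measure defined by
$\varphi|_{C(Y)}$. Given a monomial $a$ of degree $g\ne e$, choose $\pp$
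with $\ord_\pp g\ne0$, and let $r_k$ be the characteristic function of
the clopen set $\{y\in Y\mid\ord_\pp y=k\}$. Since $g$ shifts $\ord_\pp$,
we have $r_kar_k=0$ for all $k\ge0$.

If $\varphi$ is a KMS$_\beta$-state, then
$\varphi(v_\aaa fv_\aaa^*)=N(\aaa)^{-\beta}\varphi(f)$ for $f\in C(Y)$,
so $\mu$ is $\beta$-scaling. In particular
$N(\pp)^{-\beta}=\mu(\pp Y)\le1$, which gives (1). The KMS condition also
gives $\varphi(r_ka)=\varphi(r_kar_k)=0$. Hence for $\beta>0$, by the
Cauchy-Schwarz inequality,
$$
|\varphi(a)|^2=|\varphi(\one_{\pp^kY}a)|^2\le N(\pp)^{-k\beta}\|a\|^2\to0
\quad\text{as }k\to\infty.
$$
Thus $\varphi=\mu\circ E$.

If $\varphi$ is a ground state, then for every prime $\qq$ the function
$\varphi(v_\qq\sigma_z(v_\qq^*))=N(\qq)^{-iz}\mu(\qq Y)$ is bounded on
the upper half-plane, so $\mu(\qq Y)=0$. Hence $\mu(Y_0)=1$. Then
$\varphi(r_0)=1$ and $\varphi(a)=\varphi(r_0ar_0)=0$, which gives (3).

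Finally, let $\mu$ be any $\beta$-scaling measure and
$\varphi=\mu\circ E$. If $Z$ and $gZ$ are Borel subsets of $Y$, write
$g=\aaa\bb^{-1}$ with $\aaa,\bb\in J_K^+$. Applying \eqref{escale} to
both sides of $\bb(gZ)=\aaa Z$ we get $\mu(gZ)=N(g)^{-\beta}\mu(Z)$. So
for monomials $a=fu_g$ and $b=hu_{g^{-1}}$,
$$
\varphi(ab)=\mu\big(f\,h(g^{-1}\,\cdot)\big)
=N(g)^{-\beta}\mu\big(f(g\,\cdot)\,h\big)=\varphi(b\sigma_{i\beta}(a)).
$$
If $b$ has any other degree, both ends are zero. This completes the proof
of (2).
\end{proof}

For a scaling measure, divisibility by one prime is independent of
divisibility by another. This has the following consequence.

\begin{proposition}\label{bessel}
If $\beta>0$ and $\mu$ is $\beta$-scaling, then for every $f\in C(Y)$
$$
\sum_\pp N(\pp)^{-\beta}\,\big|\mu(f(\pp\,\cdot))-\mu(f)\big|^2
\le\mu(|f|^2).
$$
\end{proposition}

\begin{proof}
We have $\mu(\pp Y)=N(\pp)^{-\beta}$, and $\pp Y\cap\qq Y=\pp\qq Y$ for
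$\pp\ne\qq$. Therefore the functions
$$
\xi_\pp=N(\pp)^{\beta/2}\big(\one_{\pp Y}-N(\pp)^{-\beta}\big)
$$
are mutually orthogonal in $L^2(Y,\mu)$, and
$\|\xi_\pp\|_2^2=1-N(\pp)^{-\beta}\le1$. By \eqref{escale2},
$$
(f,\xi_\pp)=N(\pp)^{-\beta/2}\big(\mu(f(\pp\,\cdot))-\mu(f)\big).
$$
Now apply Bessel's inequality.
\end{proof}

\bigskip
\section{Characters of the finite ideles}\label{schar}

We begin with a standard packing estimate. It is important that it holds
for all primes, however large they are compared with the box.

\begin{lemma}\label{box}
There is a constant $C$ such that for every integer $M\ge1$ the $M^n$
classes of $\OO/M\OO$ have a set of representatives
$\Lambda_M\subset\OO\cap K^*_+$ with
$$
|\Lambda_M\cap\pp|\le CM^nN(\pp)^{-1}\quad\text{for all primes }\pp.
$$
\end{lemma}

\begin{proof}
Choose a $\Z$-basis $\omega_1=1,\omega_2,\dots,\omega_n$ of $\OO$. After
adding a large integer to $\omega_2,\dots,\omega_n$ we may assume that
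all $\omega_i$ lie in $K^*_+$. Use this basis to identify $\OO$ with
$\Z^n$, and put $\Lambda_M=\{1,\dots,M\}^n$.

The field norm is a form of degree $n$ in the coordinates, so
$|N_{K/\Q}(\alpha)|\le(c\|\alpha\|_\infty)^n$ for some constant $c>0$. A
nonzero $\alpha\in\pp$ satisfies $|N_{K/\Q}(\alpha)|\ge N(\pp)$, and
hence $\|\alpha\|_\infty\ge\rho:=N(\pp)^{1/n}/c$. If $\rho>M$, then
$\Lambda_M\cap\pp$ is empty. Otherwise $\Lambda_M$ is covered by at most
$(2M/\rho)^n$ half-open cubes of side $\rho$, and each of them contains
at most one point of $\pp$. So we can take $C=(2c)^n$.
\end{proof}

\begin{proposition}\label{diverge}
Let $\psi$ be a nontrivial character of $\akf^*$ whose kernel is open and
contains $K^*_+$. Let $T$ be the set of primes $\pp$ such that $\psi$ is
nontrivial on $K_\pp^*$. Then
$$
\sum_{\pp\in T}N(\pp)^{-1}=\infty.
$$
\end{proposition}

\begin{proof}
The kernel of $\psi$ contains $\prod_{\pp\notin S}\OO_\pp^*$ for some
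finite set $S$, so $\psi(j)=\prod_\pp\psi(j_\pp)$ for $j\in\akf^*$, with
almost all factors equal to $1$. As $\psi$ is nontrivial, we can fix a
prime $\qq$ and a nonzero $t\in\OO_\qq$ with $\psi(t)\ne1$. Let $\lambda$
be the Haar probability measure on the additive group $\oh$.
Multiplication by the idele $t$ scales $\lambda$ by the factor
$\delta=|\OO_\qq/t\OO_\qq|^{-1}\in(0,1]$.

Let $F$ be any finite set of primes containing $S$ and $\qq$. The set of
$m\in\oh$ such that $m_\pp\ne0$ for all $\pp\in F$ is open and has full
measure, and the function $\psi_F(m)=\prod_{\pp\in F}\psi(m_\pp)$ is
locally constant on it. Split this set into the open sets
$Z=\{\psi_F\ne1\}$ and $Z'=\{\psi_F=1\}$. Since $tZ'\subset Z$, we have
$\lambda(Z)\ge\delta(1-\lambda(Z))$, so $\lambda(Z)\ge\delta/2$.

As $Z$ is open, the cosets of $k!\,\oh$ contained in $Z$ exhaust $Z$ as
$k\to\infty$. Hence for some $M$ the set $Z$ contains at least
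$\delta M^n/3$ cosets of $M\oh$. Since $\oh/M\oh=\OO/M\OO$, each of these
cosets meets the set $\Lambda_M$ from Lemma~\ref{box}.

If $\alpha\in\Lambda_M\cap Z$, then $\psi(\alpha)=1$ while
$\psi_F(\alpha)\ne1$, so $\psi(\alpha_\pp)\ne1$ for some $\pp\notin F$.
This $\pp$ lies in $T$, and $\alpha\in\pp$ because $\psi$ is trivial on
$\OO_\pp^*$. Therefore
$$
\frac{\delta M^n}{3}\le|\Lambda_M\cap Z|
\le\sum_{\pp\in T\setminus F}|\Lambda_M\cap\pp|
\le CM^n\sum_{\pp\in T\setminus F}N(\pp)^{-1}.
$$
Neither $\delta$ nor $C$ depends on $F$. So the tails of our series are
bounded away from zero, and the series diverges.
\end{proof}

\bigskip
\section{The phase transition}\label{sphase}

For a set $B$ of primes, let $J_B^+$ be the unital semigroup generated by
$B$, and put $\zeta_B(\beta)=\sum_{\aaa\in J_B^+}N(\aaa)^{-\beta}$. This
sum is finite when $B$ is finite and $\beta>0$. When $B$ is the set of
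all primes it is the Dedekind zeta function $\zeta_K(\beta)$, which is
finite for $\beta>1$. Whenever $\zeta_B(\beta)<\infty$, each $w\in Y_0$
defines a probability measure
\begin{equation}\label{egibbs}
\mu^B_{\beta,w}=\frac1{\zeta_B(\beta)}\sum_{\aaa\in J_B^+}
N(\aaa)^{-\beta}\delta_{\aaa w}
\end{equation}
on $Y$. Since $\aaa w\in\bb Y$ exactly when $\bb$ divides $\aaa$, this
measure satisfies \eqref{escale} for every ideal in $J_B^+$. We omit the
superscript when $B$ is the set of all primes.

\begin{theorem}[{\cite[Theorem~2.1]{LLN}}]\label{main}
The Bost-Connes system $(\mathcal A,\sigma)$ of any number field $K$ has
the following equilibrium states.
\enu{i} If $\beta<0$, there is no KMS$_\beta$-state.
\enu{ii} If $0<\beta\le1$, there is exactly one KMS$_\beta$-state.
\enu{iii} If $1<\beta<\infty$, the points $w\in Y_0\cong\gal$ are in
bijection with the extremal KMS$_\beta$-states
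$\varphi_{\beta,w}=\mu_{\beta,w}\circ E$, so that
$$
\varphi_{\beta,w}(f)=\frac1{\zeta_K(\beta)}\sum_{\aaa\in J_K^+}
N(\aaa)^{-\beta}f(\aaa w)\quad\text{for }f\in C(Y).
$$
{\rm(iv)} Every ground state is a KMS$_\infty$-state. The points
$w\in Y_0$ are in bijection with the extremal ground states
$\varphi_{\infty,w}=\delta_w\circ E$, so that $\varphi_{\infty,w}(f)=f(w)$
for $f\in C(Y)$.
\end{theorem}

\begin{proof}
Proposition~\ref{measures} gives (i), and it reduces (ii) and (iii) to
the classification of $\beta$-scaling measures.

\smallskip

To prove (iii), let $\beta>1$. For a probability measure $\nu$ on $Y_0$
the measure $\mu_{\beta,\nu}=\int\mu_{\beta,w}\,d\nu(w)$ is
$\beta$-scaling, and its restriction to $Y_0$ is $\nu/\zeta_K(\beta)$.
Conversely, let $\mu$ be $\beta$-scaling. Since
$\sum_\aaa\mu(\aaa Y)=\zeta_K(\beta)<\infty$, almost every $y$ belongs to
only finitely many of the sets $\aaa Y$. For such $y$ the numbers
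$\ord_\pp y$ are finite and almost all zero. Thus, up to a null set, $Y$
is the disjoint union of the sets $\aaa Y_0$, $\aaa\in J_K^+$. By
\eqref{escale} it follows that $\nu=\zeta_K(\beta)\mu|_{Y_0}$ is a
probability measure and $\mu=\mu_{\beta,\nu}$. So
$\nu\mapsto\mu_{\beta,\nu}$ is an affine bijection onto the
$\beta$-scaling measures, and the extreme points correspond to point
masses.

\smallskip

For (iv), let $\nu$ be a probability measure on $Y_0$. As
$\beta\to+\infty$ we have $\zeta_K(\beta)\to1$, so the KMS$_\beta$-states
$\varphi_\beta=\mu_{\beta,\nu}\circ E$ converge to $\varphi=\nu\circ E$.
Thus $\varphi$ is a KMS$_\infty$-state. It is also a ground state.
Indeed, if $b$ is a monomial of degree $g$, then $\sigma_z(b)$ is bounded
on the upper half-plane when $N(g)\ge1$. When $N(g)<1$ we have
$\varphi_\beta(b^*b)=N(g)^\beta\varphi_\beta(bb^*)\to0$, so
$\varphi(ab)=0$ for all $a$. By Proposition~\ref{measures}(3) there are
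no other ground states, and (iv) follows.

\smallskip

It remains to prove (ii), so let $0<\beta\le1$. Fix $w\in Y_0$ and let
$B$ run through an increasing sequence of finite sets exhausting the
primes. For each $\aaa$, condition \eqref{escale2} is weak$^*$ closed and
holds for $\mu^B_{\beta,w}$ once $B$ is large. Hence any weak$^*$ limit
point of these measures is $\beta$-scaling. This proves existence.

For uniqueness, consider the functions on $\gal\times\oh$ of the form
$$
f(\gamma,m)=\chi(\gamma)h(m),
$$
where $\chi$ is a character of $\gal$ and $h$ is constant on the cosets
of $M\oh$ for some integer $M\ge1$. They span a dense subspace of
$C(\gal\times\oh)$, and averaging over $\ohs$ preserves this form. So the
$\ohs$-invariant ones span a dense subspace of $C(Y)$. Fix such an
invariant $f$. It suffices to show that $\mu(f)$ has the same value for
all $\beta$-scaling measures $\mu$.

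If $\chi$ is trivial, then $h$ is $\ohs$-invariant, so $h(m)$ depends
only on the numbers $\min\{\ord_\pp m_\pp,\ord_\pp M\}$ for $\pp\mid M$.
Then $f$ is a linear combination of the functions $\one_{\aaa Y}$ with
$\aaa\mid M$, and $\mu(f)$ is determined by
$\mu(\aaa Y)=N(\aaa)^{-\beta}$.

If $\chi$ is nontrivial, then $\psi=\chi\circ s$ is nontrivial, and it
has finite image because $\gal$ is profinite. So
Proposition~\ref{diverge} applies to $\psi$. Choose a uniformizer
$\pi_\pp\in K_\pp^*$ for each $\pp$. For $\pp\nmid M$ we have
$h(\pi_\pp m)=h(m)$, and hence $f(\pp\,\cdot)=\psi(\pi_\pp)^{-1}f$.
Proposition~\ref{bessel} now gives
$$
|\mu(f)|^2\sum_{\pp\nmid M}N(\pp)^{-\beta}\,|1-\psi(\pi_\pp)|^2
\le\mu(|f|^2)<\infty.
$$
Since $\psi$ is trivial on $\OO_\pp^*$ for almost all $\pp$, we have
$\psi(\pi_\pp)\ne1$ for all but finitely many $\pp$ in the set $T$ of
Proposition~\ref{diverge}. For these primes $|1-\psi(\pi_\pp)|$ is
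bounded away from zero, because $\psi$ has finite image. As $\beta\le1$,
the series diverges. Therefore $\mu(f)=0$.
\end{proof}

\begin{remark}
\mbox{\ }
\enu{i} Ergodicity, from which uniqueness is derived in \cite{N,LLN}, is
now a consequence. If $0<\beta\le1$ and $W\subset X$ is a $J_K$-invariant
Borel set with $\mu(W\cap Y)>0$, then the normalized restriction of the
$\beta$-scaling measure $\mu$ to $W\cap Y$ is again $\beta$-scaling.
Hence $\mu(W\cap Y)=1$.
\enu{ii} Neshveyev~\cite{N} observed for $K=\Q$ that uniqueness forces a
divergence statement about the values of characters at primes. So an
input like Proposition~\ref{diverge} cannot be avoided. Its proof shows
that no analytic number theory is needed to supply it.
\enu{iii} We used only that $\gal$ is a profinite abelian group and that
$s$ is a continuous surjective homomorphism trivial on $K^*_+$. The proof
therefore applies unchanged when $\gal$ is replaced by the Galois group
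of any abelian extension of $K$.
\end{remark}

\end{document}
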